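\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\kappa_{\rm par}^{\sigma}G}
\newcommand{\Om}{\Omega_\sigma}
\newcommand{\LL}{\mathscr{L}(\Omega_\sigma)}
\newcommand{\CP}{\mathscr{L}(\Omega_\sigma)\rtimes_{(\hat\theta,\sigma)}G}

\title[The structure of twisted partial group algebras]{A short proof of the structure theorem for twisted partial group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma$ be a partial factor set of a group $G$ over a field $\kappa$. M.~Dokuchaev and E.~Jerez proved that the twisted partial group algebra $\K$ is the crossed product $\CP$, where $\Om$ is the space of the subsets of $G$ which contain $1$ and avoid certain prohibited configurations. They also described $\K$ by means of a $\kappa$-cancellative inverse monoid and, for discrete $\Om$, as a direct sum of matrix algebras over twisted group algebras. We give a short proof which uses only the defining relations. Each $\xi\in\Om$ yields a representation of $\K$ by ordinary $\xi\times\xi$ matrices, and the isomorphism with the crossed product consists in reading one row of these matrices. The other two descriptions follow by writing its multiplication in two bases. The argument applies to every function $\sigma:G\times G\to\kappa$ with $\sigma(1,1)=1$.
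\end{abstract}

\maketitle

\section{Introduction}

The partial group algebra of a group $G$ has three familiar descriptions. It is the semigroup algebra of Exel's inverse monoid \cite{exe}, \cite{KL}, it is a crossed product by the Bernoulli partial action \cite{book}, and, for finite $G$, it is a direct sum of matrix algebras over group algebras of subgroups \cite{DEP}. For the partial projective representations of M.~Dokuchaev and B.~Novikov \cite{DN}, the corresponding object is the twisted partial group algebra $\K$, defined by M.~Dokuchaev and E.~Jerez in \cite{DJ1}. In \cite{DJ2} the same authors extended all three descriptions to it. They found an explicit closed subspace $\Om$ of $2^G$ for which
\begin{equation}\label{eq:main}
\K\cong\CP ,
\end{equation}
they identified $\K$ with the algebra $\mathcal A_\sigma$ of a $\kappa$-cancellative inverse monoid \cite[Theorem 5.5]{DJ2}, and for discrete $\Om$ they proved \cite[Theorem 6.4]{DJ2} that
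\begin{equation}\label{eq:matrix}
\K\cong\bigoplus_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i).
\end{equation}
By the structure theorem we mean these three statements together. Our aim is to give it a short self-contained proof.

The only earlier proof that we know is the one in \cite{DJ2}. It starts from the crossed product decomposition of \cite[Theorem 3.11]{DJ1}, and determines the coefficient algebra with the help of the untwisted case \cite[Theorem 10.9]{book}, the associativity of twisted partial crossed products \cite[Theorem 2.4]{DES} and a Gelfand-type duality. Then two further algebras are built, and for each of them one verifies associativity, checks the relations of $\K$ and constructs an inverse map. The proof below uses none of these results. The relations are checked once, in an ordinary matrix algebra, and associativity never has to be verified.

Section~\ref{sec:basics} contains the definitions, and in Section~\ref{sec:relations} we extract a spanning set of $\K$ from the relations. The identities used there are twisted forms of those in \cite{exe} and \cite{DEP} (compare \cite{DN}, \cite{DJ1}). We derive them without knowing any identity between the values of $\sigma$, so that no theory of factor sets is required.

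The main step is in Section~\ref{sec:main}. As $\sigma$ need not be a $2$-cocycle, $G$ may have no $\sigma$-twisted regular representation. Nevertheless, the formula for that representation, truncated to a set $\xi\in\Om$, does define a representation of $\K$. The rows indexed by $1$ of the resulting matrices give \eqref{eq:main} and show that the spanning set is a basis (Theorem~\ref{t:main}). Several ingredients are old. Truncating a genuine representation is a standard source of partial representations (see \cite{book}, \cite{DHSV}), the translation of relations into a subspace of $2^G$ comes from \cite{ELQ}, and the triangularity argument of Lemma~\ref{l:basis} is the one behind M\"obius inversion in inverse semigroup algebras (see \cite{St}).

In Section~\ref{sec:monoid} we recognize the inverse monoid of \cite{DJ2} as the set of scalar multiples of the basis. A version of this monoid, for sets with at most three elements, appeared earlier in \cite{DoSa}. In Section~\ref{sec:discrete} we obtain \eqref{eq:matrix} by choosing matrix units as in \cite[Section 3]{DEP}. For completeness, Section~\ref{sec:free} gives the criterion of \cite{DJ2} for the topological freeness of $\hat\theta$, and there we only condense the original argument. The results of \cite{DJ2} on $S_4$-invariance, on idempotent factor sets and on the infinite dihedral group are not considered.

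Throughout, $G$ is an arbitrary group, $\kappa$ is an arbitrary field, and $\sigma:G\times G\to\kappa$ is any function with $\sigma(1,1)=1$.

\section{Basics on the algebra and its dynamical system}\label{sec:basics}

\begin{definition}[\cite{DJ1}]
The \textbf{twisted partial group algebra} $\K$ is the associative unital $\kappa$-algebra with generators $[g]$, $g\in G$, and relations $[1]=1$ and
\begin{align}
[g^{-1}][g][h]&=\sigma(g,h)[g^{-1}][gh],\label{eq:R1}\\
[g][h][h^{-1}]&=\sigma(g,h)[gh][h^{-1}],\label{eq:R2}\\
[g^{-1}][gh]&=[gh][h^{-1}]=0\quad\text{if }\sigma(g,h)=0.\label{eq:R3}
\end{align}
\end{definition}

The function $\sigma$ is a (partial) \textbf{factor set} if some non-zero algebra contains elements $\Gamma(g)$ which satisfy these relations and for which $\Gamma(g)\Gamma(h)=0$ implies $\sigma(g,h)=0$. This forces $\sigma(1,1)=1$, so our setting includes that of \cite{DJ2}.

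\begin{definition}[\cite{DJ2}]
A \textbf{$\sigma$-prohibition} is either a set $\{s,sg,sgh\}\subseteq G$ with $\sigma(g,h)=0$, or a set $\{s,sg,sgh,sght\}\subseteq G$ such that the cocycle identity
\begin{equation}\label{eq:cocycle}
\sigma(g,h)\sigma(gh,t)=\sigma(g,ht)\sigma(h,t)
\end{equation}
fails for $(g,h,t)$. We write $\Om$ for the set of all $\xi\subseteq G$ such that $1\in\xi$ and $\xi$ contains no $\sigma$-prohibition.
\end{definition}

If $x\in\xi\in\Om$, then $\sigma(x,1)$, $\sigma(1,x)$ and $\sigma(x,x^{-1})$ are non-zero, and \eqref{eq:cocycle} holds for $(x,1,1)$, $(1,1,x)$ and $(x,x^{-1},x)$. Thus
\begin{equation}\label{eq:normal}
\sigma(x,1)=\sigma(1,x)=1,\qquad \sigma(x,x^{-1})=\sigma(x^{-1},x)\neq0 .
\end{equation}

A subset of a member of $\Om$ belongs to $\Om$ as soon as it contains $1$. Since the prohibitions are finite, $\Om$ is closed in $2^G$, so it is compact, Hausdorff and totally disconnected. Since left translations permute the prohibitions, the maps $\hat\theta_g(\xi)=g\xi$, defined for $\xi\ni g^{-1}$, form a partial action $\hat\theta$ of $G$ on $\Om$.

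Let $\LL$ be the algebra of locally constant functions $\Om\to\kappa$. For finite $U\subseteq G$, let $1_U$ be the characteristic function of $\{\xi\in\Om:U\subseteq\xi\}$, and write $1_g=1_{\{g\}}$. For $b\in\LL$ put $\theta_g(b)(\xi)=b(g^{-1}\xi)$ if $g\in\xi$, and $\theta_g(b)(\xi)=0$ otherwise. The \textbf{crossed product} is
\[
\CP=\bigoplus_{g\in G}1_g\LL\,\delta_g,\qquad (a\delta_g)(b\delta_h)=\sigma(g,h)\,a\,\theta_g(b)\,\delta_{gh}.
\]
For the moment we regard it only as a vector space with a bilinear product. If $U\ni1,g$ and $V\ni1,h$ are finite, then $\theta_g(1_V)=1_{gV}$, whence
\begin{equation}\label{eq:table1}
(1_U\delta_g)(1_V\delta_h)=\sigma(g,h)\,1_{U\cup gV}\,\delta_{gh}.
\end{equation}
One calls $\sigma$ a \textbf{twist} for $\hat\theta$ if $\sigma(g,h)=0$ is equivalent to $1_g1_{gh}=0$, and \eqref{eq:cocycle} holds whenever $1_g1_{gh}1_{ght}\ne0$. Finally, put
\[
\Lambda=\{(U,g): U\in\Om \text{ is finite and } g\in U\}.
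\]

\begin{lemma}\label{l:basis}
The elements $1_U\delta_g$, $(U,g)\in\Lambda$, form a basis of $\CP$.
\end{lemma}

\begin{proof}
By compactness, a locally constant function depends on finitely many coordinates, so it is a polynomial in the idempotents $1_x$. Hence $1_g\LL$ is spanned by the $1_U$ with $U\ni1,g$, and these vanish unless $U\in\Om$. Given a non-trivial linear combination of the $1_U$ with $U\in\Om$, choose $U$ minimal among the sets with non-zero coefficient. The value of the combination at the point $U$ is that coefficient, so the combination is not zero.
\end{proof}

\section{Some consequences of the defining relations}\label{sec:relations}

Let $c_g=\sigma(g,g^{-1})^{-1}$ if $\sigma(g,g^{-1})\neq0$, and $c_g=0$ otherwise. Put $e_g=c_g[g][g^{-1}]$, so that $e_1=1$.

\begin{lemma}\label{l:identities}
The $e_g$ are commuting idempotents, and for all $g,h\in G$:
\begin{enumerate}[(i)]
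\item $e_g[g]=[g]$ and $[g^{-1}]e_g=[g^{-1}]$;
\item $[g]e_h=e_{gh}[g]$;
\item $[g][h]=\sigma(g,h)e_g[gh]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h=g^{-1}$ in the relations. If $\sigma(g,g^{-1})\ne0$, then \eqref{eq:R2} and \eqref{eq:R1} give (i). Otherwise \eqref{eq:R3} gives $[g]=[g^{-1}]=0$, and (i) is trivial. By (i), $e_g^2=e_g$, and multiplying \eqref{eq:R1} on the left by $c_g[g]$ yields (iii).

Both $[g]e_h$ and $e_{gh}[g]$ are scalar multiples of $w=[gh][h^{-1}]$, the first by \eqref{eq:R2} and the second by \eqref{eq:R1} for the pair $((gh)^{-1},g)$. Since $e_{gh}w=w=we_h$ by (i), we get
\[
[g]e_h=e_{gh}[g]e_h=e_{gh}[g].
\]
This is (ii). Applying it twice, we see that $e_h$ commutes with $[g][g^{-1}]$, and so with $e_g$.
\end{proof}

For finite $U\subseteq G$ put $e_U=\prod_{x\in U}e_x$. If $U\ni1,g$ and $V\ni1,h$ are finite, then Lemma~\ref{l:identities} gives
\begin{align}
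(e_U[g])(e_V[h])&=\sigma(g,h)\,e_{U\cup gV}[gh],\label{eq:table2}\\
c_s[s]\,e_V\,[s^{-1}]&=e_{sV}e_s=e_{sV}\qquad(s\in G).\label{eq:conj}
\end{align}

\begin{lemma}\label{l:span}
We have $e_P=0$ for every $\sigma$-prohibition $P$, and the elements $e_U[g]$, $(U,g)\in\Lambda$, span $\K$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} it suffices to consider the prohibitions with $s=1$. If $\sigma(g,h)=0$, then $e_ge_{gh}$ contains the factor $[g^{-1}][gh]=0$. Next, by Lemma~\ref{l:identities},
\begin{align*}
([g][h])[t]&=\sigma(g,h)\sigma(gh,t)\,e_ge_{gh}[ght],\\
[g]([h][t])&=\sigma(g,ht)\sigma(h,t)\,e_ge_{gh}[ght].
\end{align*}
So if \eqref{eq:cocycle} fails, then $e_ge_{gh}[ght]=0$, and therefore $e_ge_{gh}e_{ght}=0$.

The span of all $e_U[g]$ with $U\ni1,g$ is a subalgebra by \eqref{eq:table2}, and it contains every $[g]=e_{\{1,g\}}[g]$. By the first part, the elements with $U\notin\Om$ are zero.
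\end{proof}

\section{Truncated regular representations and the crossed product}\label{sec:main}

Fix $\xi\in\Om$. Let $M_\xi$ be the algebra of $\xi\times\xi$ matrices over $\kappa$ with finitely many non-zero entries in each row, and let $E_{x,y}$ be its matrix units. Define
\[
T_g=\sum_{x\,:\;x,\,xg\in\xi}\sigma(x,g)\,E_{x,xg}\qquad(g\in G).
\]

\begin{proposition}\label{p:rep}
There is a homomorphism $\pi_\xi:\K\to M_\xi$ with $\pi_\xi([g])=T_g$. It satisfies $\pi_\xi(e_g)=\sum_{x\,:\;x,\,xg\in\xi}E_{x,x}$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, $T_1$ is the identity matrix. Given $g,h\in G$, let
\[
X=\{x: x,\,xg,\,xgh\in\xi\},\qquad S=\sum_{x\in X}\sigma(x,gh)\,E_{x,xgh}.
\]
For $x\in X$ we have $\{1,x,xg,xgh\}\subseteq\xi$, so \eqref{eq:cocycle} holds for $(x,g,h)$. Hence
\begin{equation}\label{eq:TT}
T_gT_h=\sum_{x\in X}\sigma(x,g)\sigma(xg,h)\,E_{x,xgh}=\sigma(g,h)\,S .
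\end{equation}
The difference $T_{gh}-S$ involves only matrix units $E_{x,xgh}$ with $xg\notin\xi$. For such $x$, the column $x$ of $T_{g^{-1}}$ and the row $xgh$ of $T_{h^{-1}}$ are zero. Thus
\begin{equation}\label{eq:TS}
T_{g^{-1}}S=T_{g^{-1}}T_{gh},\qquad S\,T_{h^{-1}}=T_{gh}T_{h^{-1}}.
\end{equation}
Together, \eqref{eq:TT} and \eqref{eq:TS} give \eqref{eq:R1} and \eqref{eq:R2}. If $\sigma(g,h)=0$, then $X$ is empty, as $\xi$ contains no prohibition. So $S=0$, and \eqref{eq:TS} gives \eqref{eq:R3}.

Finally, take $h=g^{-1}$. Then $S=\sum_{x\in X}E_{x,x}$ by \eqref{eq:normal}, and $c_g\sigma(g,g^{-1})=1$ unless $X$ is empty. So $\pi_\xi(e_g)=S$ by \eqref{eq:TT}.
\end{proof}

\begin{theorem}\label{t:main}
The elements $e_U[g]$, $(U,g)\in\Lambda$, form a basis of $\K$, and there is an isomorphism of algebras
\[
\Phi:\K\to\CP,\qquad \Phi(e_U[g])=1_U\delta_g .
\]
If $\sigma$ is a factor set, then it is a twist for $\hat\theta$.
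\end{theorem}

\begin{proof}
For $a\in\K$, let $a_g(\xi)$ be the $(1,g)$-entry of $\pi_\xi(a)$ if $g\in\xi$, and $0$ otherwise. The formal sum $\Phi(a)=\sum_g a_g\delta_g$ depends linearly on $a$.

Let $U\ni1,g$ be finite. By Proposition~\ref{p:rep}, $\pi_\xi(e_U)$ is diagonal, with $(1,1)$-entry $1_U(\xi)$. If this entry is non-zero, then $g\in\xi$, and the only non-zero entry in the row $1$ of $T_g$ is $\sigma(1,g)=1$, in the column $g$. Therefore $\Phi(e_U[g])=1_U\delta_g$. So $\Phi$ takes the spanning family of Lemma~\ref{l:span}, term by term, to the basis of Lemma~\ref{l:basis}. It follows that this family is a basis and that $\Phi$ is a bijection onto $\CP$. It is multiplicative by \eqref{eq:table1} and \eqref{eq:table2}.

The conditions for a twist hold by the definition of $\Om$, except for the implication $1_g1_{gh}=0\Rightarrow\sigma(g,h)=0$. If $1_g1_{gh}=0$, then $\Phi([g][h])=\sigma(g,h)1_g1_{gh}\delta_{gh}=0$, so $[g][h]=0$. For a factor set this gives $\Gamma(g)\Gamma(h)=0$, and hence $\sigma(g,h)=0$.
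\end{proof}

Let $B^\sigma$ be the subalgebra generated by the $e_g$. The next fact says that $\hat\theta$ is the spectral partial action of \cite[Section 4]{DJ2}.

\begin{corollary}
The map $e_g\mapsto1_g$ extends to an isomorphism $B^\sigma\to\LL$, which transforms $b\mapsto c_g[g]b[g^{-1}]$ into $\theta_g$. Sending $\xi$ to the kernel of the evaluation at $\xi$ gives a homeomorphism $\Om\to\operatorname{Spec}B^\sigma$.
\end{corollary}

\begin{proof}
For the first claim restrict $\Phi$ and use \eqref{eq:conj}. If $\mathfrak p$ is a prime ideal, then $B^\sigma/\mathfrak p$ is a domain generated by idempotents, so it is $\kappa$. By Lemma~\ref{l:span}, the set $\{g:e_g\notin\mathfrak p\}$ belongs to $\Om$. It is the only point at which evaluation agrees with the quotient map on all $e_g$. So our map is bijective. It takes the support of $b$ to $\{\mathfrak p:b\notin\mathfrak p\}$, and these sets form bases of the two topologies.
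\end{proof}

\section{The inverse monoid}\label{sec:monoid}

Following \cite{DJ2}, let $\mathcal A_\sigma$ be the vector space with basis $\Lambda$ and product
\[
(U,g)(V,h)=\sigma(g,h)\,(U\cup gV,gh),
\]
where a pair whose first entry is not in $\Om$ is read as $0$. Let $\mathcal S^\sigma(G)\subseteq\mathcal A_\sigma$ be the set of all scalar multiples of elements of $\Lambda$. Being a subset of a vector space, it is \textbf{$\kappa$-cancellative}: if $ks=ls$ with $k,l\in\kappa$ and $s\ne0$, then $k=l$.

\begin{theorem}
The map $[g]\mapsto(\{1,g\},g)$ extends to an isomorphism of algebras $\K\to\mathcal A_\sigma$, and $\mathcal S^\sigma(G)$ is a $\kappa$-cancellative inverse monoid.
\end{theorem}

\begin{proof}
The linear map $e_U[g]\mapsto(U,g)$ is well defined and bijective by Theorem~\ref{t:main}, and it is multiplicative by \eqref{eq:table2} and Lemma~\ref{l:span}. In particular $\mathcal S^\sigma(G)$ is a monoid. For $s=k(U,g)\neq0$ and $s'=k^{-1}c_g(g^{-1}U,g^{-1})$ we have $ss'=(U,1)$ and $ss's=s$ by \eqref{eq:normal}. If $s$ is idempotent, then $g^2=g$, so $s$ lies in the image of the commutative algebra $B^\sigma$. Thus $\mathcal S^\sigma(G)$ is a regular monoid with commuting idempotents, that is, an inverse monoid.
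\end{proof}

\section{The matrix decomposition}\label{sec:discrete}

\textbf{In this section} $\Om$ is discrete, as happens for every finite $G$. Being compact, $\Om$ is finite. So is each $\xi\in\Om$, because $\{1,x\}\in\Om$ for all $x\in\xi$. Let $p_\xi$ be the characteristic function of the point $\xi$. The elements $p_\xi\delta_g$, $g\in\xi\in\Om$, form a basis of $\CP$, and
\begin{equation}\label{eq:table3}
(p_\xi\delta_g)(p_\eta\delta_h)=
\begin{cases}
\sigma(g,h)\,p_\xi\delta_{gh}&\text{if }\eta=g^{-1}\xi,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is the twisted groupoid algebra $\mathcal R^\sigma(G)$ of \cite{DJ2}, where $p_\xi\delta_g$ is written $(g,g^{-1}\xi)$. The connected components of the groupoid correspond to the orbits $\{x^{-1}\xi:x\in\xi\}$ of $\hat\theta$.

Let $\mathcal O_i$, $i\in I$, be these orbits, and put $n_i=|\mathcal O_i|$. Choose $\xi_i\in\mathcal O_i$ and let $H_i=\{h\in G:h\xi_i=\xi_i\}$. Since $1\in\xi_i$, we have $H_i\subseteq\xi_i$, so $H_i$ contains no prohibition. Hence the restriction $\sigma_i$ of $\sigma$ to $H_i\times H_i$ is a $2$-cocycle with values in $\kappa^*$, and it defines a twisted group algebra $\kappa^{\sigma_i}H_i$.

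\begin{theorem}
If $\Om$ is discrete, then
\[
\K\cong\bigoplus_{i\in I}M_{n_i}(\kappa^{\sigma_i}H_i).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} we may work in $\CP$. By \eqref{eq:table3}, this algebra is the direct sum of the ideals $R_i$ spanned by the $p_\eta\delta_g$ with $g\in\eta\in\mathcal O_i$. Fix $i$, and put $\xi=\xi_i$ and $q=p_\xi\delta_1$. Again by \eqref{eq:table3}, $qR_iq$ has basis $p_\xi\delta_h$, $h\in H_i$, and is isomorphic to $\kappa^{\sigma_i}H_i$.

List the points of $\mathcal O_i$ as $\eta_j=x_j^{-1}\xi$, with $x_j\in\xi$ and $1\le j\le n_i$, and set
\[
u_j=p_\xi\,\delta_{x_j},\qquad v_j=c_{x_j}\,p_{\eta_j}\,\delta_{x_j^{-1}}.
\]
By \eqref{eq:table3} and \eqref{eq:normal}, we have $qu_j=u_j$, $v_jq=v_j$, $u_jv_j=q$, and $u_jv_k=0$ for $j\neq k$. Moreover, $\sum_jv_ju_j=\sum_jp_{\eta_j}\delta_1$ is the unity of $R_i$. Therefore $a\mapsto(u_jav_k)_{j,k}$ is an isomorphism $R_i\to M_{n_i}(qR_iq)$, with inverse $(m_{jk})\mapsto\sum_{j,k}v_jm_{jk}u_k$.
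\end{proof}

\section{Topological freeness}\label{sec:free}

The partial action $\hat\theta$ is \textbf{topologically free} if $\operatorname{Fix}_g=\{\xi\in\Om:g\xi=\xi\}$ has empty interior for every $g\ne1$. For $\xi\in\Om$ let $A_\sigma(\xi)=\{h\in G\setminus\xi:\xi\cup\{h\}\in\Om\}$. The following is \cite[Theorem 8.21]{DJ2}. The idea of adjoining one element to a fixed point is taken from there.

\begin{theorem}
For $g\neq1$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\operatorname{Fix}_g$ has non-empty interior;
\item $\operatorname{Fix}_g$ contains an isolated point of $\Om$;
\item $\operatorname{Fix}_g$ contains a finite set $U$ for which $A_\sigma(U)$ is finite.
\end{enumerate}
Thus $\hat\theta$ fails to be topologically free exactly when they hold for some $g\neq1$.
\end{theorem}

\begin{proof}
The sets $C(U,W)=\{\xi\in\Om:U\subseteq\xi,\ \xi\cap W=\varnothing\}$, with $U\in\Om$ and $W\subseteq G\setminus U$ both finite, form a base of the topology. Suppose that $C(U,W)\subseteq\operatorname{Fix}_g$. Then $gU=U$. If $h\in A_\sigma(U)\setminus W$, then $g$ also fixes $U\cup\{h\}$, so $gh=h$, which is impossible. Hence $A_\sigma(U)\subseteq W$, and (i) implies (iii). If $U$ is as in (iii), then $C(U,A_\sigma(U))=\{U\}$, which gives (ii). Clearly (ii) implies (i).
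\end{proof}

\end{document}
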